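\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}

\title[Counting Mahler's $Z$-Numbers]{Counting Mahler's $Z$-Numbers Beyond the Entropy Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $Z$-number is a positive real $\xi$ such that the fractional part of $\xi(3/2)^n$ is less than $1/2$ for every $n\geq0$. Conjecturally there are none. Mahler showed that $O(X^{0.7})$ of them lie below $X$, and in 1992 Flatto lowered the exponent to $\log_2(3/2)=0.5849\ldots$, which is the limit of counting by entropy. We prove that every interval of length $X\geq1$ contains $O(X^{0.549})$ $Z$-numbers. We also save a power over Flatto's bound for every reduced ratio $p/q$ with $q<p<q^2$. The proof combines Ridout's theorem with a bound on the growth rate of a partition function which is maximized over a residue class.
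\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For almost every real $\xi$, the fractional parts $\{\xi(3/2)^n\}$ are uniformly distributed in $[0,1)$. Much less is understood about how badly distributed they can be for an exceptional $\xi$. In \cite{Mahler68}, Mahler calls $\xi>0$ a {\em $Z$-number} if
\begin{equation}\label{Zdef}
0\leq\{\xi(3/2)^n\}<\tfrac12\quad\text{for all }n\geq0,
\end{equation}
and asks whether such a number exists. The expected answer is no. Write $\cZ_{3/2}$ for the set of $Z$-numbers. Mahler proved that there is at most one between two consecutive integers, and that $\#(\cZ_{3/2}\cap[0,X])=O(X^{0.7})$.

In \cite{Flatto}, Flatto relates the problem to the $\beta$-transformation with $\beta=3/2$, and obtains
\begin{equation}\label{FlattoBound}
\#(\cZ_{3/2}\cap[0,X])=O\big(X^{\log_2(3/2)}\big),\qquad \log_2(3/2)=0.5849\ldots
\end{equation}
He also treats coprime integers $q<p<q^2$ and the set $\cZ_{p/q}$ of all $\xi>0$ with $\{\xi(p/q)^n\}<1/q$ for every $n\geq0$. There the exponent is $\log_q(p/q)$. As far as we know, these exponents have not been lowered since.

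Other work has gone in different directions. Flatto, Lagarias and Pollington show in \cite{FLP} that the limit points of $\{\xi(p/q)^n\}$, $\xi>0$, never fit in an interval shorter than $1/p$. Dubickas and Mossinghoff show in \cite{DM}, by a computation, that there is no $Z$-number below $2^{57}$. An account of the subject can be found in \cite{Bugeaud}.

The exponent in \eqref{FlattoBound} is an entropy. The parities of the integer parts of $\xi(3/2)^n$ must form a sequence in the $\beta$-shift, which has about $(3/2)^L$ words of length $L$. The first $L$ parities correspond bijectively to the residue of $\lfloor\xi\rfloor$ modulo $2^L$. Taking $2^L\approx X$ gives \eqref{FlattoBound}, and nothing better can be extracted from so few parities. To save a power of $X$ one has to use $(1+c)\log_2X$ parities. The integers up to $X$ then occupy only a proportion $X^{-c}$ of the residue classes, and one must rule out that the permitted classes cluster in this short interval.

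In this paper we rule this out, and so settle the question of whether Flatto's exponent can be lowered. Our main result (Theorem \ref{mainThreeHalves}) is that
\begin{equation}\label{mainIntro1}
\sup_{A\geq0}\#(\cZ_{3/2}\cap[A,A+X])=O\big(X^{0.549}\big)\quad\text{for }X\geq1.
\end{equation}
More generally (Theorem \ref{mainGeneral}), for all coprime $q<p<q^2$ there is $\delta>0$ such that
\begin{equation}\label{mainIntro2}
\sup_{A\geq0}\#(\cZ_{p/q}\cap[A,A+X])=O\big(X^{\log_q(p/q)-\delta}\big).
\end{equation}
For $p>q^2$ the set $\cZ_{p/q}$ is not sparse at all (see Remark \ref{codingRmk}). We do not prove that $\cZ_{3/2}$ is empty, and Mahler's question itself remains open.

The quantity which replaces the entropy is the following. To a word $w=w_0\cdots w_{n-1}$ attach the integer $S(w)=\sum_jw_jp^{n-1-j}q^j$. For $b\in\{p,q\}$ and an even $k$, the {\em congruence pressure} is
$$P_b(k):=\limsup_{n\to\infty}\frac1n\log\max_{c\in\Z}\#\Big\{(w^1,\ldots,w^k):\sum_{i=1}^k(-1)^iS(w^i)\equiv c\bmod b^n\Big\},$$
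where the $w^i$ are words of length $n$ in the $\beta$-shift. As digits are removed, the residue $c$ moves in a way which depends on the removed digits, and so it is important to work with the worst $c$. We bound the worst case by exponential moments of the $\beta$-shift (Theorem \ref{upperBound}), and we bound these moments by a drift estimate which holds at every time and for every weight in a suitable family (Proposition \ref{drift}). The outcome is that $P_b(k)$ exceeds the equidistributed value $k\log\beta-\log b$ by an amount which is exponentially small in $k$.

Theorem \ref{reduction} then bounds the number of $Z$-numbers in terms of $P_p(k)$ and $P_q(k)$. We cut the digit sequence into $k$ blocks and separate them by H\"older's inequality. The contribution of a block can be larger than predicted only if an associated planar lattice has an unusually short vector, and Ridout's theorem excludes such vectors (Lemma \ref{noShort}). This last step makes the implied constants in \eqref{mainIntro1} and \eqref{mainIntro2} ineffective, although the exponents are explicit.

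Several ingredients are borrowed. The coding in \S\ref{coding} is due to Mahler and Flatto, and the description of the $\beta$-shift is due to R\'enyi and Parry (\cite{Renyi,Parry}). Passing from a one-step drift to an exponential moment is the mechanism of the Azuma--Hoeffding inequality. Ridout's theorem was first applied to the powers of $3/2$ in \cite{Mahler57}. Factoring a Fourier transform over blocks of digits and estimating its moments is standard in the study of integers with restricted digits (see for example \cite{Maynard}). A sum similar to $S(w)$ is studied modulo powers of $3$ in \cite{Tao}, for independent digits.

\section{$Z$-numbers and admissible words}\label{coding}

\noindent\textbf{Setup:}
\begin{enumerate}
\item Let $p,q$ be coprime integers with $2\leq q<p<q^2$, and let $\tau:=\log_qp\in(1,2)$.
\item Let $\beta\geq p/q$ be a real number which is not an integer, and let $d:=\lfloor\beta\rfloor\geq1$. We take $\beta=p/q$ to prove \eqref{mainIntro2}, and $\beta$ slightly larger than $3/2$ to prove \eqref{mainIntro1}.
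\item A {\em word} of length $n\geq0$ is an element $w=w_0\cdots w_{n-1}$ of $\{0,\ldots,d\}^n$. Concatenation is written as a product.
\item For a word of length $n$, let $S(w):=\sum_{j=0}^{n-1}w_jp^{n-1-j}q^j$. Then $0\leq S(w)\leq dp^n$, and for every digit $\epsilon$,
\begin{equation}\label{Srec}
S(w\epsilon)=pS(w)+\epsilon q^n,\qquad S(\epsilon w)=\epsilon p^n+qS(w).
\end{equation}
\end{enumerate}

\begin{definition}[Admissible words]
A word $w$ of length $n$ is {\em admissible} if
$$\sum_{j=i}^{n-1}w_j\beta^{i-j-1}<1\quad\text{for all }0\leq i<n.$$
We write $\cW_n$ for the set of admissible words of length $n$. A set of words of a common length is {\em hereditary} if it is closed under lowering digits. The empty set is hereditary.
\end{definition}

Clearly $\cW_n$ is hereditary, and every block of consecutive digits in an admissible word is admissible.

\begin{lemma}[Mahler, Flatto]\label{codingLemma}
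Let $\xi\in\cZ_{p/q}$, and set $g_n:=\lfloor\xi(p/q)^n\rfloor$ and $\epsilon_n:=qg_{n+1}-pg_n$. Then $\xi$ is determined by $g_0$. For every $L$, the word $\epsilon_0\cdots\epsilon_{L-1}$ is admissible, and
\begin{equation}\label{congruence}
p^Lg_0+S(\epsilon_0\cdots\epsilon_{L-1})=q^Lg_L.
\end{equation}
\end{lemma}
\begin{proof}
Let $y_n:=q\{\xi(p/q)^n\}\in[0,1)$. Then $qg_{n+1}+y_{n+1}=pg_n+\frac pqy_n$, so the integer $\epsilon_n=\frac pqy_n-y_{n+1}$ satisfies $0\leq\epsilon_n<p/q$. Iterating,
\begin{equation}\label{expansion}
y_i=\sum_{j\geq i}\epsilon_j(p/q)^{i-j-1}.
\end{equation}
Admissibility follows, since $y_i<1$ and $\beta\geq p/q$. As $0\leq\epsilon_n<q$ and $\epsilon_n\equiv-pg_n\bmod q$, the integer $g_n$ determines $\epsilon_n$ and $g_{n+1}$. Thus $g_0$ determines all the digits, hence $y_0$ by \eqref{expansion}, and hence $\xi$. Finally, \eqref{congruence} follows from \eqref{Srec} by induction on $L$.
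\end{proof}

\begin{remark}\label{codingRmk}\text{ }
\begin{enumerate}
\item By \eqref{congruence}, the first $L$ digits determine $g_0$ modulo $q^L$. Since $\#\cW_L=O(\beta^L)$, the choice $\beta=p/q$ and $q^L\approx X$ gives Flatto's bound.
\item Suppose instead that $p>q^2$. Given any integer $g_0\geq1$, define $\epsilon_n\in\{0,\ldots,q-1\}$ and $g_{n+1}\in\Z$ by $qg_{n+1}=pg_n+\epsilon_n$. The sums \eqref{expansion} are then less than $1$, and $g_0+y_0/q\in\cZ_{p/q}$.
\end{enumerate}
\end{remark}

\section{Congruence pressure: upper bound}

Throughout, $k\geq2$ is an even integer. For a tuple $\bw=(w^1,\ldots,w^k)$ of words of a common length, put
$$D(\bw):=\sum_{i=1}^k(-1)^iS(w^i).$$

\begin{definition}[Congruence pressure]
For $b\in\{p,q\}$, the {\em congruence pressure} is
$$P_b(k):=\limsup_{n\to\infty}\frac1n\log R_n(b,k),$$
where
$$R_n(b,k):=\max_{c\in\Z}\#\{\bw\in\cW_n^k:D(\bw)\equiv c\bmod b^n\}.$$
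\end{definition}

\begin{definition}[Weights]\label{weights}
Let
$$\lambda:=1-\frac{2-2\cos(\pi/p)}{d}\in[0,1).$$
Given a set $\sigma$ of non-negative integers, a word $w$ of length $n$, and a set $\cF$ of such words, let
$$\omega_\sigma(w):=\lambda^{\#\{j\in\sigma\,:\,j<n,\ w_j\neq0\}},\qquad N(\cF,\sigma):=\sum_{w\in\cF}\omega_\sigma(w),$$
with the convention $0^0=1$.
\end{definition}

\begin{remark}
If $p=3$ and $\beta<2$, then $\lambda=0$, and $N(\cF,\sigma)$ is the number of words in $\cF$ which vanish on $\sigma$.
\end{remark}

\begin{lemma}\label{roots}
Let $a_0\geq a_1\geq\cdots\geq a_d\geq0$, let $b\in\{p,q\}$, and let $\zeta\neq1$ satisfy $\zeta^b=1$. Then
$$\Big|\sum_{\epsilon=0}^da_\epsilon\zeta^\epsilon\Big|\leq a_0+\lambda\sum_{\epsilon=1}^da_\epsilon.$$
\end{lemma}
\begin{proof}
We have $|1+\zeta|\leq2\cos(\pi/b)\leq2\cos(\pi/p)$. Writing $a_0+a_1\zeta=(a_0-a_1)+a_1(1+\zeta)$, we see that the left-hand side is at most $\sum_\epsilon a_\epsilon-(2-2\cos(\pi/p))a_1$. Now use $a_1\geq\frac1d\sum_{\epsilon\geq1}a_\epsilon$.
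\end{proof}

\begin{theorem}[Upper bound]\label{upperBound}
Let $b\in\{p,q\}$, and let $\cF_1,\ldots,\cF_k$ be hereditary sets of words of length $n$. For every $c\in\Z$, the number of $\bw\in\cF_1\times\cdots\times\cF_k$ with $D(\bw)\equiv c\bmod b^n$ is at most
$$b^{-n}\sum_{\sigma\subseteq\{0,\ldots,n-1\}}(b-1)^{\#\sigma}\prod_{i=1}^kN(\cF_i,\sigma).$$
In particular,
\begin{equation}\label{Rbound}
R_n(b,k)\leq b^{-n}\sum_{\sigma\subseteq\{0,\ldots,n-1\}}(b-1)^{\#\sigma}N(\cW_n,\sigma)^k.
\end{equation}
\end{theorem}
\begin{proof}
We argue by induction on $n$, for all $c$ and all hereditary sets at once. For $n=0$ both quantities equal $\prod_i\#\cF_i$.

Let $n\geq1$, and assume first that $b=p$. For a digit $\epsilon$, let $\cF_i^\epsilon:=\{v:v\epsilon\in\cF_i\}$. These sets are hereditary, and $\cF_i^0\supseteq\cdots\supseteq\cF_i^d$. Write $w^i=v^i\epsilon_i$ and $E:=\sum_i(-1)^i\epsilon_i$. By \eqref{Srec},
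$$D(\bw)=pD(v^1,\ldots,v^k)+q^{n-1}E.$$
Since $p$ and $q$ are coprime, the congruence $D(\bw)\equiv c\bmod p^n$ forces $E\equiv c'\bmod p$, where $c'$ depends only on $c$ and $n$. For each such choice of $\epsilon_1,\ldots,\epsilon_k$, it prescribes $D(v^1,\ldots,v^k)$ modulo $p^{n-1}$. The prescribed residue depends on the digits, but the inductive bound does not depend on the residue. Hence the number of solutions is at most
\begin{equation}\label{inductive}
p^{-(n-1)}\sum_{\sigma\subseteq\{0,\ldots,n-2\}}(p-1)^{\#\sigma}\sum_{\substack{\epsilon_1,\ldots,\epsilon_k\\E\equiv c'\bmod p}}\ \prod_{i=1}^kN(\cF_i^{\epsilon_i},\sigma).
\end{equation}

Fix $\sigma$, and set $a_{i,\epsilon}:=N(\cF_i^\epsilon,\sigma)$. These numbers are non-increasing in $\epsilon$, and
$$\sum_{\epsilon\geq0}a_{i,\epsilon}=N(\cF_i,\sigma),\qquad a_{i,0}+\lambda\sum_{\epsilon\geq1}a_{i,\epsilon}=N(\cF_i,\sigma\cup\{n-1\}).$$
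By orthogonality of characters and Lemma \ref{roots}, the inner sum in \eqref{inductive} equals
\begin{multline*}
\frac1p\sum_{\zeta^p=1}\zeta^{-c'}\prod_{i=1}^k\sum_{\epsilon=0}^da_{i,\epsilon}\zeta^{(-1)^i\epsilon}\\
\leq\frac1p\Big(\prod_{i=1}^kN(\cF_i,\sigma)+(p-1)\prod_{i=1}^kN(\cF_i,\sigma\cup\{n-1\})\Big).
\end{multline*}
Substituting this in \eqref{inductive} completes the induction.

For $b=q$ we remove the first digit instead of the last. If $w^i=\epsilon_iv^i$, then $D(\bw)=qD(v^1,\ldots,v^k)+p^{n-1}E$ by \eqref{Srec}. The same argument applies, with the digits of $v^i$ indexed by $1,\ldots,n-1$, and with position $0$ in the role of position $n-1$.
\end{proof}

\section{Exponential estimates for weighted words}\label{driftSect}

To use \eqref{Rbound}, we show that each element of $\sigma$ reduces $N(\cW_n,\sigma)$ by a definite factor, wherever the other elements of $\sigma$ are.

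\begin{definition}[Slack and full words]
The {\em slack} of a word $w$ of length $n$ is
$$t(w):=\min_{0\leq i\leq n}\Big(\beta^{n-i}-\sum_{j=i}^{n-1}w_j\beta^{n-1-j}\Big)\leq1.$$
The word is {\em full} if $t(w)=1$.
\end{definition}

The empty word is full, a word is admissible if and only if its slack is positive, and
\begin{equation}\label{trec}
t(w\epsilon)=\min\{1,\beta t(w)-\epsilon\}.
\end{equation}

\begin{remark}\label{slackRmk}
The following are immediate from \eqref{trec}.
\begin{enumerate}
\item If $u$ is full, then $t(uv)=t(v)$ for every word $v$. The word $0$ is full, and there is $j_0\geq1$ such that $10^{j-1}$ is full for all $j\geq j_0$.
\item Let $w$ be admissible. The slacks of the admissible words $w\epsilon$ sum to $\beta t(w)$. Those with $\epsilon\neq0$ contribute $(\beta t(w)-1)^+$ to this sum.
\item At most one of the words $w\epsilon$ is admissible and not full. Hence for each $i\geq0$ there is at most one admissible word $\rho_i$ of length $i$ which has no non-empty full prefix. For $i\geq1$, its first digit is $d\neq0$.
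\end{enumerate}
\end{remark}

Splitting off the longest full prefix $u$, we can write every admissible word uniquely as $u\rho_i$. We call $i$ its {\em age}. Fix $\sigma$, and let $c_i(n)$ be the total $\omega_\sigma$-weight of the words in $\cW_n$ of age $i$. Set
$$V_n:=\sum_{w\in\cW_n}\omega_\sigma(w)t(w),\qquad \Delta_n:=\sum_{w\in\cW_n}\omega_\sigma(w)(\beta t(w)-1)^+.$$
By Remark \ref{slackRmk}(2),
\begin{equation}\label{Vrec}
V_0=1,\qquad V_{n+1}=\begin{cases}\beta V_n&\text{if }n\notin\sigma,\\ \beta V_n-(1-\lambda)\Delta_n&\text{if }n\in\sigma.\end{cases}
\end{equation}

\begin{lemma}\label{fullMass}
For all $\sigma$ and $n$,
$$c_0(n)\leq V_n\leq N(\cW_n,\sigma)\leq(j_0+1)c_0(n).$$
\end{lemma}
\begin{proof}
Only the last inequality needs proof. For each $0\leq i<j_0$, the map $u\rho_i\mapsto u0^i$ sends the words of age $i$ injectively to full words. The map $u\rho_i\mapsto u10^{i-1}$ sends the words of all ages $i\geq j_0$ injectively to full words, since $i$ can be read from the position of the last non-zero digit. None of these $j_0+1$ maps turns a zero digit into a non-zero one, so none of them decreases $\omega_\sigma$.
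\end{proof}

\begin{prop}\label{drift}
There exist $C>0$ and $\gamma\in(0,1)$ such that for all $n$ and all $\sigma\subseteq\{0,\ldots,n-1\}$,
$$N(\cW_n,\sigma)\leq C\beta^n\gamma^{\#\sigma}.$$
\end{prop}
\begin{proof}
By Lemma \ref{fullMass}, $\Delta_l\geq(\beta-1)c_0(l)\geq\frac{\beta-1}{j_0+1}V_l$ for every $l$. So \eqref{Vrec} gives $V_n\leq\beta^n\gamma^{\#\sigma}$, where
$$\gamma:=1-\frac{(1-\lambda)(\beta-1)}{\beta(j_0+1)}.$$
By Lemma \ref{fullMass} again, we may take $C=j_0+1$.
\end{proof}

\begin{cor}\label{pressureBound}
For $b\in\{p,q\}$ and every even $k\geq2$,
$$P_b(k)\leq k\log\beta-\log b+\log\big(1+(b-1)\gamma^k\big).$$
\end{cor}
\begin{proof}
Insert Proposition \ref{drift} in \eqref{Rbound}, and sum over $\sigma$ by the binomial theorem.
\end{proof}

\section{A Diophantine estimate}

We use the following form of Ridout's theorem (\cite{Ridout}). It is the case of two variables of the $p$-adic subspace theorem (\cite{Schlickewei}, see also \cite[Chapter 7]{BG}), for the linear forms $U$ and $U+V$ at the real place, and $U$ and $V$ at the finite places. Here $|\cdot|_\ell$ is the $\ell$-adic absolute value, with $|\ell|_\ell=1/\ell$.

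\begin{theorem}[Ridout, Schlickewei]\label{subspace}
Let $\mathcal P$ be a finite set of primes, and let $\varepsilon>0$. The non-zero solutions $(U,V)\in\Z^2$ of
$$|U|\cdot|U+V|\cdot\prod_{\ell\in\mathcal P}|U|_\ell|V|_\ell\leq\max\{|U|,|V|\}^{-\varepsilon}$$
lie on finitely many lines through the origin.
\end{theorem}

For an integer $m\geq1$, let $M=M(m):=\lceil\tau m\rceil$. Thus $p^m\leq q^M$ and $M\leq2m$.

\begin{lemma}[No short vectors]\label{noShort}
Let $K\geq2$ and $\eta>0$. For all sufficiently large $m$, and all integers $m\leq r\leq Km$ and $M\leq s\leq Km$, the only $(x,y)\in\Z^2$ with
$$x\equiv p^ry\bmod q^s,\qquad|x|\leq e^{-\eta m}p^m,\qquad|y|\leq e^{-\eta m}q^{s-M}$$
is $(0,0)$.
\end{lemma}
\begin{proof}
If $x=0$, then $q^s$ divides $y$, and so $y=0$. Assume that $x\neq0$, and put $U:=p^ry$ and $V:=x-U$. Then $p^r\mid U$ and $q^s\mid V$. Also $\max\{|U|,|V|\}\leq e^{K'm}$, where $K'$ depends only on $K,p,q$. Let $\mathcal P$ be the set of prime divisors of $pq$. Then
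$$|U|\cdot|U+V|\cdot\prod_{\ell\in\mathcal P}|U|_\ell|V|_\ell\leq p^r|y|\cdot|x|\cdot p^{-r}q^{-s}\leq e^{-2\eta m}.$$
Theorem \ref{subspace}, with $\varepsilon=2\eta/K'$, shows that $(U,V)=h\cdot(U_0,V_0)$ for a non-zero integer $h$ and a primitive vector $(U_0,V_0)$ from a finite set which does not depend on $m,r,s$. Since $x=h(U_0+V_0)\neq0$, we have $|x|\geq|h|$.

If $V_0\neq0$, then $q^s\mid hV_0$ gives $|h|\geq q^s/|V_0|\geq p^m/|V_0|$. If $V_0=0$, then $U_0=\pm1$, and $p^r\mid h$ gives $|h|\geq p^m$. In both cases $|x|p^{-m}$ is bounded below by a positive constant, which is impossible for large $m$.
\end{proof}

\section{Counting $Z$-numbers}

\subsection{Reduction to the congruence pressure}

\begin{theorem}\label{reduction}
Let $k\geq2$ be even, and set
$$\theta_k:=\frac{(k-1)P_p(k)+\tau P_q(k)}{k(k-1)\log q}.$$
For every $\theta>\theta_k$ there is $C>0$ such that for all $A\geq0$ and $X\geq1$,
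$$\#(\cZ_{p/q}\cap[A,A+X])\leq CX^\theta.$$
\end{theorem}
\begin{proof}
After enlarging the interval by a bounded factor, it is enough to bound
$$\mathcal N:=\#(\cZ_{p/q}\cap[A,A+X)),$$
where $A$ is an integer, $X=q^{(k-1)m}$, and $m$ is large. Let
$$L:=(k-1)m+M,\qquad Q:=q^L=Xq^M.$$

\medskip
\textbf{Step 1:} We cut the first $L$ digits into $k$ blocks.

\medskip
Put $n_i:=m$ for $0\leq i\leq k-2$, and $n_{k-1}:=M$. Block $i$ occupies the positions $im\leq j<r_i$, where $r_i:=im+n_i$. Choose integers $u_i$, divisible by $q^{im}$, such that
$$p^{r_i}u_i\equiv q^{im}\bmod Q.$$
Let $\xi$ be counted by $\mathcal N$, and write its digits from Lemma \ref{codingLemma} as $\epsilon_0\cdots\epsilon_{L-1}=v^0\cdots v^{k-1}$, with $v^i\in\cW_{n_i}$. Since $S(v^0\cdots v^{k-1})=\sum_iq^{im}p^{L-r_i}S(v^i)$, equation \eqref{congruence} gives
\begin{equation}\label{blocks}
A+\sum_{i=0}^{k-1}u_iS(v^i)\equiv A-g_0\bmod Q,\qquad 0\leq g_0-A<X.
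\end{equation}
As $X\leq Q$, the blocks determine $g_0$, and hence they determine $\xi$.

\medskip
\textbf{Step 2:} We separate the blocks.

\medskip
Write $\be(x):=e^{2\pi\sqrt{-1}x}$, and define a function on $\Z/Q\Z$ by
$$F(x):=\sum_{z\equiv x\bmod Q}\Big(2-\frac{|z|}X\Big)^+.$$
Then $XF(x)$ is the number of pairs of integers in $[0,2X)$ whose difference is congruent to $x$. Therefore
$$F(x)=\sum_{h\bmod Q}\phi_h\,\be(hx/Q),\qquad\phi_h:=\frac1{QX}\Big|\sum_{z=0}^{2X-1}\be(hz/Q)\Big|^2\geq0.$$
The function $F$ is non-negative, and it is at least $1$ on the residues in \eqref{blocks}. Let $G_i(h):=\sum_{v\in\cW_{n_i}}\be(hu_iS(v)/Q)$. By Step 1 and H\"older's inequality,
\begin{equation}\label{holder}
\begin{aligned}
\mathcal N&\leq\sum_{v^0,\ldots,v^{k-1}}F\Big(A+\sum_iu_iS(v^i)\Big)\\
&=\sum_{h\bmod Q}\phi_h\,\be(hA/Q)\prod_{i=0}^{k-1}G_i(h)\leq\prod_{i=0}^{k-1}J_i^{1/k},
\end{aligned}
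\end{equation}
where each $v^i$ ranges over $\cW_{n_i}$, and where, as $k$ is even,
$$J_i:=\sum_{h\bmod Q}\phi_h|G_i(h)|^k=\sum_{\bw\in\cW_{n_i}^k}F(u_iD(\bw)).$$
These quantities do not depend on $A$.

\medskip
\textbf{Step 3:} We bound $J_i$.

\medskip
Let $s_i:=L-im$. Suppose that $u_ix\equiv z\bmod Q$ and $|z|<2X$. Then $z=q^{im}y$ for an integer $y$, and
\begin{equation}\label{lattice}
x\equiv p^{r_i}y\bmod q^{s_i},\qquad|y|<2q^{s_i-M}.
\end{equation}
For $i=k-1$ we have $s_i=M$. So $y\in\{0,\pm1\}$, and each value of $y$ prescribes $x=D(\bw)$ modulo $q^M$. The corresponding terms of $F$ are $2$, $1$ and $1$, and thus
\begin{equation}\label{lastBlock}
J_{k-1}\leq4R_M(q,k).
\end{equation}

Now let $i\leq k-2$, and fix $\eta>0$. Every $\bw\in\cW_m^k$ has $|D(\bw)|\leq kdp^m$, and each integer is the value of $D$ on at most $R_m(p,k)$ tuples. So $J_i$ is at most $2R_m(p,k)$ times the number of solutions $(x,y)$ of \eqref{lattice} with $|x|\leq kdp^m$. Cover the rectangle $|x|\leq kdp^m$, $|y|\leq2q^{s_i-M}$ by $O(e^{2\eta m})$ rectangles with sides $e^{-\eta m}p^m$ and $e^{-\eta m}q^{s_i-M}$. Lemma \ref{noShort}, with $K=k+1$, applies to the difference of two solutions in the same small rectangle. So for large $m$ each small rectangle contains at most one solution, and
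\begin{equation}\label{middleBlock}
J_i=O\big(e^{2\eta m}R_m(p,k)\big).
\end{equation}

Since $\eta$ is arbitrary and $M=\tau m+O(1)$, the bounds \eqref{holder}, \eqref{lastBlock} and \eqref{middleBlock} give, uniformly in $A$,
$$\log\mathcal N\leq\frac mk\big((k-1)P_p(k)+\tau P_q(k)\big)+o(m)=(\theta_k+o(1))\log X.\qedhere$$
\end{proof}

\subsection{Bounding the exponent}

Suppose that $\Lambda_p,\Lambda_q$ are positive numbers such that
\begin{equation}\label{Lambda}
P_b(k)\leq k\log\beta-\log b+\log\Lambda_b\quad\text{for }b\in\{p,q\}.
\end{equation}
Since $(k-1)\log p+\tau\log q=k\log p$, we then have
\begin{equation}\label{thetaBound}
\theta_k\leq\log_q\beta-\frac{\tau(1-\log_q\beta)}{k-1}+\frac{\log_q\Lambda_p}{k}+\frac{\tau\log_q\Lambda_q}{k(k-1)}.
\end{equation}

\begin{theorem}\label{mainGeneral}
Let $p,q$ be coprime integers with $2\leq q<p<q^2$. There exist $\delta,C>0$ such that for all $A\geq0$ and $X\geq1$,
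$$\#(\cZ_{p/q}\cap[A,A+X])\leq CX^{\log_q(p/q)-\delta}.$$
\end{theorem}
\begin{proof}
Take $\beta=p/q$, so that $\log_q\beta=\tau-1$. By Corollary \ref{pressureBound}, \eqref{Lambda} holds with $\Lambda_b=1+(b-1)\gamma^k$, where $\gamma<1$ does not depend on $k$. Hence \eqref{thetaBound} gives
$$\theta_k\leq\log_q(p/q)-\frac{\tau(2-\tau)-O(\gamma^k)}{k-1}.$$
As $1<\tau<2$, this is less than $\log_q(p/q)$ for large even $k$. Apply Theorem \ref{reduction}.
\end{proof}

\begin{theorem}\label{mainThreeHalves}
There exists $C>0$ such that for all $A\geq0$ and $X\geq1$,
$$\#(\cZ_{3/2}\cap[A,A+X])\leq CX^{0.549}.$$
\end{theorem}
\begin{proof}
Take $p=3$, $q=2$ and $k=14$. By Proposition \ref{constants} below, there is $\beta\in(1.5,1.502)$ for which \eqref{Lambda} holds with $\Lambda_3=1.119$ and $\Lambda_2=1.059$. We have $1.584<\tau<1.585$, and
$$\log_21.502<0.5869,\qquad\log_21.119<0.163,\qquad\log_21.059<0.083.$$
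So \eqref{thetaBound} gives
$$\theta_{14}<0.5869-\frac{1.584\cdot0.4131}{13}+\frac{0.163}{14}+\frac{1.585\cdot0.083}{182}<0.54894.$$
Apply Theorem \ref{reduction} with $\theta=0.549$.
\end{proof}

\begin{remark}\text{ }
\begin{enumerate}
\item If the residues permitted by \eqref{congruence} were spread evenly modulo $q^L$, an interval of length $X$ would contain about $X\beta^Lq^{-L}$ of them. This accounts for the first two terms in \eqref{thetaBound}. The last two terms measure how far our bound is from that prediction.
\item The proof of Theorem \ref{mainThreeHalves} uses the admissibility of only about $1.122\log_2X$ digits.
\end{enumerate}
\end{remark}

\appendix

\section{The constants for the ratio $3/2$}

Here $p=3$ and $q=2$, and we sharpen Proposition \ref{drift}. In order to have finitely many ages, we let $\beta$ be the positive root of
$$\beta^{-1}+\beta^{-3}+\beta^{-8}=1.$$
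The left-hand side is larger than $1.001$ at $1.5$, and smaller than $0.9996$ at $1.502$. So $1.5<\beta<1.502$, $d=1$, and $\lambda=0$.

By \eqref{trec} and the identity $\beta^3-\beta^2-1=\beta^{-5}$, the words $\rho_i$ are the prefixes of $1010000$, and the age is at most $7$. Their slacks are
\begin{equation}\label{slacks}
t(\rho_1)=\beta-1,\qquad t(\rho_2)=\beta(\beta-1),\qquad t(\rho_i)=\beta^{i-8}\ \ (3\leq i\leq7).
\end{equation}
The word $100$ is full, so we may take $j_0=3$.

\begin{lemma}\label{sharpDrift}
Let $\sigma\subseteq\{0,\ldots,n-1\}$. For $j\in\sigma$, let $\gamma_j:=\frac56$ if $j-3\in\sigma$, and $\gamma_j:=\frac{22}{27}$ otherwise. Then
$$N(\cW_n,\sigma)\leq8\beta^n\prod_{j\in\sigma}\gamma_j.$$
\end{lemma}
\begin{proof}
We use the notation of \S\ref{driftSect}.

\medskip
\textbf{Claim:} For every $j\geq0$ we have $\Delta_j\geq\frac16\beta V_j$. If $j\geq3$ and $j-3\notin\sigma$, then $\Delta_j\geq\frac5{27}\beta V_j$.

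\medskip
The lemma follows from the claim. Indeed, \eqref{Vrec} then gives $V_n\leq2\beta^n\prod_{j\in\sigma}\gamma_j$, where the factor $2>(\frac56\cdot\frac{27}{22})^3$ accounts for $j\leq2$. Moreover $N(\cW_n,\sigma)\leq4V_n$ by Lemma \ref{fullMass}.

\medskip
\textbf{Proof:} Abbreviate $c_i=c_i(j)$. From \eqref{slacks} and $1.5<\beta<1.502$,
\begin{align}
\Delta_j/\beta&=(1-\beta^{-1})c_0+\beta^{-6}c_2\geq\tfrac13c_0+0.087c_2,\label{DeltaLow}\\
V_j&\leq c_0+0.502c_1+0.755c_2+0.132c_3\label{Vup}\\
&\qquad+0.2c_4+0.3c_5+0.445c_6+0.667c_7.\nonumber
\end{align}

Let $z_l:=c_0(l)$ be the number of full words of length $l$ which vanish on $\sigma$, with $z_l:=0$ for $l<0$. Let $z'_l:=z_l$ if $l\notin\sigma$, and $z'_l:=0$ if $l\in\sigma$. If $u$ and $u'$ are full, then $u0$ and $u'100$ are full, and they are distinct because $u'10$ is not full. Hence
\begin{equation}\label{zrec}
z_l\geq z_{l-1}+z'_{l-3}\quad\text{for all }l.
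\end{equation}
In particular $z_l$ is non-decreasing. A word $u\rho_i$ of length $j$, with $i\geq1$, has a $1$ at position $j-i$. If $i\geq3$, it has another at position $j-i+2$. Therefore
\begin{equation}\label{cz}
c_i\leq z'_{j-i}\leq z_{j-i}\ \ (1\leq i\leq7),\qquad c_i\leq z'_{j-i+2}\ \ (3\leq i\leq7).
\end{equation}
We iterate \eqref{zrec} one, two and five times, starting from $c_0=z_j$, and then use \eqref{cz}:
\begin{align}
c_0&\geq z_{j-1}+z'_{j-3}\geq c_1+c_5,\label{one}\\
c_0&\geq z_{j-2}+z'_{j-3}+z'_{j-4}\geq c_2+c_3+c_4,\label{two}\\
c_0&\geq z_{j-5}+z'_{j-4}+z'_{j-5}+z'_{j-6}+z'_{j-7}\geq2c_6+3c_7.\label{five}
\end{align}
Averaging \eqref{one}, \eqref{two} and \eqref{five} with weights $0.51$, $0.24$ and $0.25$, and using \eqref{DeltaLow}, we get
\begin{align*}
6\Delta_j/\beta&\geq2c_0+0.522c_2\\
&\geq c_0+0.51(c_1+c_5)+0.762c_2+0.24(c_3+c_4)+0.5c_6+0.75c_7.
\end{align*}
By \eqref{Vup} this is at least $V_j$, which proves the first assertion.

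Assume now that $j\geq3$ and $j-3\notin\sigma$, so that $z'_{j-3}=z_{j-3}$. The first inequalities in \eqref{one} and \eqref{two}, with weights $0.51$ and $0.29$, give
$$0.8c_0\geq0.51c_1+0.29(c_2+c_4)+0.8z_{j-3}.$$
By \eqref{zrec} and \eqref{cz}, we have $z_{j-3}\geq c_3$, and also
$$z_{j-3}\geq z_{j-5}+z'_{j-6}+z'_{j-7}\geq c_5+c_6+c_7.$$
We use these two bounds with weights $0.132$ and $0.668$. Then \eqref{DeltaLow} gives
\begin{align*}
\tfrac{27}5\Delta_j/\beta&\geq1.8c_0+0.469c_2\\
&\geq c_0+0.51c_1+0.759c_2+0.132c_3+0.29c_4+0.668(c_5+c_6+c_7).
\end{align*}
By \eqref{Vup} this is at least $V_j$, and the claim is proved.
\end{proof}

\begin{prop}\label{constants}
For this $\beta$ and $k=14$, the bound \eqref{Lambda} holds with $\Lambda_3=1.119$ and $\Lambda_2=1.059$.
\end{prop}
\begin{proof}
By \eqref{Rbound} and Lemma \ref{sharpDrift},
$$R_n(b,14)\leq8^{14}\beta^{14n}b^{-n}\sum_{\sigma\subseteq\{0,\ldots,n-1\}}\ \prod_{j\in\sigma}(b-1)\gamma_j^{14}.$$
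The sum factors over the three residue classes of $j$ modulo $3$. We have $(22/27)^{14}<0.057$ and $(5/6)^{14}<0.078$. So a class with $n'$ positions contributes at most the sum of the first row of $B^{n'}$, where
$$B:=\begin{pmatrix}1&x\\1&y\end{pmatrix},\qquad x:=0.057(b-1),\quad y:=0.078(b-1).$$
Here the row records whether the previous position of the class belongs to $\sigma$, and the column records whether the current one does. Since $B$ is positive, the whole sum is $O(\Lambda^n)$, where $\Lambda$ is the larger root of $(\Lambda-1)(\Lambda-y)=x$. For $b=3$ we have $0.119\cdot0.963>0.114$, so $\Lambda<1.119$. For $b=2$ we have $0.059\cdot0.981>0.057$, so $\Lambda<1.059$.
\end{proof}

\begin{thebibliography}{FLP95}

\bibitem[BG06]{BG}
Enrico Bombieri and Walter Gubler.
\newblock {\em Heights in Diophantine geometry}.
\newblock Cambridge University Press, 2006.

\bibitem[Bug12]{Bugeaud}
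Yann Bugeaud.
\newblock {\em Distribution modulo one and Diophantine approximation}, volume 193 of {\em Cambridge Tracts in Mathematics}.
\newblock Cambridge University Press, 2012.

\bibitem[DM09]{DM}
Art\={u}ras Dubickas and Michael~J. Mossinghoff.
\newblock Lower bounds for $Z$-numbers.
\newblock {\em Math. Comp.}, 78:1837--1851, 2009.

\bibitem[Fla92]{Flatto}
Leopold Flatto.
\newblock $Z$-numbers and $\beta$-transformations.
\newblock In {\em Symbolic dynamics and its applications}, volume 135 of {\em Contemp. Math.}, pages 181--201. Amer. Math. Soc., 1992.

\bibitem[FLP95]{FLP}
Leopold Flatto, Jeffrey~C. Lagarias, and Andrew~D. Pollington.
\newblock On the range of fractional parts $\{\xi(p/q)^n\}$.
\newblock {\em Acta Arith.}, 70:125--147, 1995.

\bibitem[Mah57]{Mahler57}
Kurt Mahler.
\newblock On the fractional parts of the powers of a rational number (II).
\newblock {\em Mathematika}, 4:122--124, 1957.

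\bibitem[Mah68]{Mahler68}
Kurt Mahler.
\newblock An unsolved problem on the powers of $3/2$.
\newblock {\em J. Austral. Math. Soc.}, 8:313--321, 1968.

\bibitem[May19]{Maynard}
James Maynard.
\newblock Primes with restricted digits.
\newblock {\em Invent. Math.}, 217:127--218, 2019.

\bibitem[Par60]{Parry}
William Parry.
\newblock On the $\beta$-expansions of real numbers.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 11:401--416, 1960.

\bibitem[R\'en57]{Renyi}
Alfr\'ed R\'enyi.
\newblock Representations for real numbers and their ergodic properties.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 8:477--493, 1957.

\bibitem[Rid57]{Ridout}
D.~Ridout.
\newblock Rational approximations to algebraic numbers.
\newblock {\em Mathematika}, 4:125--131, 1957.

\bibitem[Sch77]{Schlickewei}
Hans~Peter Schlickewei.
\newblock The $p$-adic Thue--Siegel--Roth--Schmidt theorem.
\newblock {\em Arch. Math. (Basel)}, 29:267--270, 1977.

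\bibitem[Tao22]{Tao}
Terence Tao.
\newblock Almost all orbits of the Collatz map attain almost bounded values.
\newblock {\em Forum Math. Pi}, 10:e12, 2022.

\end{thebibliography}

\end{document}
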